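\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\p}{\partial}
\newcommand{\dM}{\partial M}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathrm{D}}

\title[A short proof for partial travel time data]{A short proof that partial
travel time data determine a compact Riemannian manifold with strictly convex
boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pavlechko and Saksala proved that a compact Riemannian manifold with strictly
convex boundary is determined by the distance functions of its points,
restricted to an open part of the boundary. Their proof rests on the structure
and the Hausdorff dimension of the cut locus. We give a short proof that needs
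neither. It is based on one observation: a shortest geodesic aimed at a point
just outside the manifold crosses the boundary before reaching its cut point.
This supplies enough smooth distance functions to recover the coordinates and
the metric, in the same way at interior and boundary points.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the recovery of a Riemannian manifold from waves that are
emitted by point sources and recorded on a small part of its boundary. In the
seismic interpretation the manifold is the Earth, distance is travel time, and
the sources are earthquakes with known origin times and unknown locations. Each
earthquake produces a function on the region covered by the receivers, and the
question is whether the unlabeled collection of these functions determines the
geometry. Pavlechko and Saksala \cite{PS} showed that it does when the boundary
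is strictly convex. We give a much shorter proof of their theorem, using only
textbook Riemannian geometry.

\subsection{Main theorem and the geometric assumptions}

Let $(M,g)$ be a smooth, compact and connected Riemannian manifold of dimension
$n\geq 2$ with smooth boundary. We write $d$ for its distance function,
$M^{int}$ for its interior and $\nu$ for the outward unit normal of $\dM$. A
vector $v$ at a boundary point is \emph{outward pointing} if
$\langle v,\nu\rangle_g>0$. The boundary is \emph{strictly convex} if its
second fundamental form $\Pi(X,Y)=\langle\nabla_XY,\nu\rangle_g$ is negative
definite.

Fix a non-empty open set $\Gamma\subset\dM$. The \emph{travel time function} of
$p\in M$ is
\[
r_p\colon\Gamma\to\R,\qquad r_p(z)=d(p,z),
\]
and the \emph{partial travel time data} consist of $\Gamma$ and the set
$\{r_p:p\in M\}$.

\begin{definition}\label{def:data}
The partial travel time data of $(M_1,g_1)$ and $(M_2,g_2)$, measured on
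$\Gamma_1\subset\dM_1$ and $\Gamma_2\subset\dM_2$, coincide if
\begin{equation}\label{eq:data}
\{r_p\circ\phi^{-1}:p\in M_1\}=\{r_q:q\in M_2\}
\end{equation}
for some diffeomorphism $\phi\colon\Gamma_1\to\Gamma_2$.
\end{definition}

The result to be proved is \cite[Theorem 2]{PS}.

\begin{theorem}\label{thm:main}
For $i\in\{1,2\}$ let $(M_i,g_i)$ be a compact connected Riemannian manifold of
dimension $n\geq2$ with smooth strictly convex boundary, and let
$\Gamma_i\subset\dM_i$ be open and non-empty. If the partial travel time data
coincide in the sense of Definition \ref{def:data}, then there is a
diffeomorphism $\Psi\colon M_1\to M_2$ such that $\Psi^*g_2=g_1$ and
$\Psi|_{\Gamma_1}=\phi$.
\end{theorem}

\begin{remark}
As in \cite{PS}, conjugate points and trapped geodesics are allowed. The
orientability assumed there is not needed, and the proof works for any
bijection $\phi$ that satisfies \eqref{eq:data}.
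\end{remark}

\subsection{Outline of the proof of Theorem \ref{thm:main}}

The difficulty is to find points of $\Gamma$ outside the cut locus of a given
source $p$. The cut locus has measure zero, but so does $\Gamma$. In
Section~\ref{sec:dist} we place $M$ in a complete manifold without changing its
distances, and join $p$ by a shortest geodesic to an exterior point close to
$\Gamma$. This geodesic crosses $\Gamma$ and keeps minimizing afterwards, so
the crossing point is not a cut point of $p$.

In Section \ref{sec:reconst} we differentiate the distance at such points.
Differentiation with respect to the receiver shows that the data separate the
sources. Differentiation with respect to the source gives coordinates and the
metric. Section \ref{sec:proof} applies these facts to two manifolds with the
same data.

\subsection{The role of convexity}

Convexity enters only through Lemma \ref{lem:ext}. It cannot simply be dropped:
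in the horseshoe domain of \cite{dHILS,PS}, a whole curve of sources has a
single travel time function.

\section{Earlier work on travel time problems}

\subsection{Measurements on the whole boundary or on an interior set}

The problem with $\Gamma=\dM$ was posed by Kurylev \cite{Ku} and is solved,
with no convexity assumption, in \cite{KKL}. There the distance is
differentiated near a closest boundary point of the source, as it is in
Ivanov's work \cite{Iv2} on distance differences. With partial data this point
need not lie in $\Gamma$. Short proofs based on the Myers--Steenrod theorem are
given in \cite{ILS} for simple manifolds with $\Gamma=\dM$, and in
\cite{IKLSS} under the extra assumption that the map $p\mapsto r_p$ preserves
small distances.

Measurements on an open subset of a manifold without boundary are treated in
\cite{HLOS,ISTU,Tz}, and for distance differences in \cite{Iv1,LS}. In that
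setting one avoids the cut locus by moving the receiver slightly toward the
source along a shortest geodesic. Our key step adapts this familiar device to
receivers that are confined to a hypersurface.

\subsection{Measurements on a part of the boundary}

The only earlier proof of Theorem \ref{thm:main} that we know of is the one in
\cite{PS}. Following \cite{IT,Oz}, it splits the cut locus into a hypersurface
transverse to $\dM$ and a remainder of Hausdorff dimension at most $n-2$. This
uses the Morse index theory, the regularity of the conjugate distance and a
Hausdorff measure version of Sard's theorem. The proof then recovers the metric
of $\Gamma$, the cut distances and the boundary of $M$, and builds separate
interior and boundary charts.

None of these steps is needed here. The analysis of the cut locus is replaced
by one paragraph, the density argument in Section \ref{sec:cut}, which is the
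main contribution of this paper. The other ingredients are known, although we
prove them in full. Lemma \ref{lem:ext} combines the maximum principle of
\cite[Proposition 7]{PS} with an infinite collar; complete convex extensions
also appear in \cite[Lemma 5.2]{PV}. Proposition \ref{prop:top} follows the
injectivity argument of \cite{PS}. The use of distance coordinates and of an
open set of unit covectors goes back to \cite{KKL}, and the last step of our
proof has the same form as the corresponding steps in \cite{ISTU,Tz}.

\section{Distance functions and strictly convex boundaries}\label{sec:dist}

In this section and the next, $(M,g)$ is a single manifold as in
Theorem~\ref{thm:main}. Lemma \ref{lem:ext} below realizes $M$ as a domain in a
complete manifold $N$ without boundary, whose distance function extends $d$. We
keep the notation $d$ for this extension. Exponential maps and smoothness of
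distance functions always refer to $N$. Our goal is the following regularity
result.

\begin{theorem}\label{thm:reg}
Each $p\in M$ has an open and dense set $W_p\subset\dM$ with the following
properties.
\begin{enumerate}
\item[(a)] If $z\in W_p$, then $d(p,\cdot)$ is smooth near $z$. Its gradient
$\eta$ at $z$ is an outward pointing unit vector, and
$p=\exp_z(-d(p,z)\eta)$.
\item[(b)] If $z\in W_p$, then $d(\cdot,z)$ is smooth near $p$. Its
differential at $p$, denoted by $H_p(z)$, is a unit covector.
\item[(c)] If $V\subset W_p$ is open in $\dM$, then the cone
$\{tH_p(z):t>0,\ z\in V\}$ is open in $T_p^*M$.
\end{enumerate}
\end{theorem}

\subsection{A complete extension}

\begin{lemma}\label{lem:ext}
The manifold $(M,g)$ is a domain in a complete connected Riemannian
$n$-manifold $N$ without boundary, such that every non-constant geodesic
$\gamma\colon[0,1]\to N$ with both endpoints in $M$ satisfies:
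\begin{enumerate}
\item[(i)] $\gamma(t)\in M^{int}$ for $0<t<1$;
\item[(ii)] if $\gamma(1)\in\dM$, then $\dot\gamma(1)$ is outward pointing.
\end{enumerate}
In particular, the distances of $M$ and $N$ agree on $M\times M$.
\end{lemma}

\begin{proof}
In boundary normal coordinates $(z,s)\in\dM\times(-\eps,0]$ we have
$g=\mathrm{d}s^2+h_s$, where $h_s$ is a metric on $\dM$, and
$\Pi=-\frac12\p_sh_s|_{s=0}$. Extend $h_s$ smoothly to $|s|<\eps$. By strict
convexity we may decrease $\eps$ so that $h_s$ and $\p_sh_s$ are positive
definite for $|s|<\eps$. Choose a smooth function
$\chi\colon(-\eps,\infty)\to(-\eps,\eps)$ with $\chi'>0$ and with $\chi(s)=s$
for $s\leq0$. Let
\[
N=M\cup(\dM\times[0,\infty)),
\]
and give the collar $\dM\times(-\eps,\infty)$ the metric $\mathrm{d}s^2+k_s$,
where $k_s=h_{\chi(s)}$. This extends $g$ smoothly, and $\p_sk_s$ is positive
definite on the whole collar. A point $(z,s)$ with $s\geq0$ has distance $s$
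from $M$, so closed bounded sets are compact and $N$ is complete.

While a non-constant geodesic $(z(t),s(t))$ is in the collar, it satisfies
\[
\ddot s=\tfrac12(\p_sk_s)(\dot z,\dot z).
\]
If $\dot s=0$, then $\dot z\neq0$ and hence $\ddot s>0$. Thus \emph{every
critical point of $s(t)$ is a strict local minimum}.

If (i) failed, then $s(t)\geq0$ for some $t\in(0,1)$. As the endpoints of
$\gamma$ lie in $M$, the largest value of $s(t)$ would be attained at a time in
$(0,1)$, which is impossible. If $\gamma(1)\in\dM$, then (i) gives
$s(t)<0=s(1)$ for $t<1$ close to $1$. Hence $\dot s(1)\geq0$, and
$\dot s(1)\neq 0$ because $t=1$ is not a local minimum. This proves (ii).
Finally, any two points of $M$ are joined by a shortest geodesic of $N$, and by
(i) it stays in $M$.
\end{proof}

\subsection{Boundary points outside the cut locus}\label{sec:cut}

For $p\in N$ let $E_p$ be the set of non-zero $w\in T_pN$ for which the
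geodesic $t\mapsto\exp_p(tw)$ is minimizing on $[0,1+\delta]$ for some
$\delta>0$. The set $\Omega_p=\exp_p(E_p)$ is what remains of $N$ after
removing $p$ and its cut locus. We use two standard facts, valid on every
complete connected manifold without boundary.
\begin{enumerate}
\item[(F1)] The sets $E_p$ and $\Omega_p$ are open, and
$\exp_p\colon E_p\to\Omega_p$ is a diffeomorphism
\cite[Theorems 10.33 and 10.34]{Lee}. Consequently
$d(p,\cdot)=\|\exp_p^{-1}(\cdot)\|_g$ is smooth on $\Omega_p$.
\item[(F2)] We have $z\in\Omega_p$ if and only if $p\in\Omega_z$
\cite[Chapter 13, Section 2]{dC}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Set $W_p=\Omega_p\cap\dM$. This set is open in $\dM$ by (F1).

\emph{Density.} Since $n\geq2$, it suffices to approximate a given point
$z_0\in\dM\setminus\{p\}$. Choose $y_k\in N\setminus M$ with $y_k\to z_0$, and
$w_k\in T_pN$ with $\exp_p(w_k)=y_k$ and $\|w_k\|_g=d(p,y_k)$. Along a
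subsequence $w_k\to w$, and $\exp_p(w)=z_0$. Fix $\theta\in(0,1)$. By Lemma
\ref{lem:ext}(i) the point $\exp_p(\theta w)$ lies in $M^{int}$, and hence so
does $\exp_p(\theta w_k)$ for large $k$. As $y_k\notin M$, there is
$t_k\in(\theta,1)$ with
\[
z_k:=\exp_p(t_kw_k)\in\dM.
\]
The geodesic $t\mapsto\exp_p(tw_k)$ minimizes up to time $1>t_k$. Therefore
$t_kw_k\in E_p$ and $z_k\in W_p$. Moreover,
\[
d(z_k,z_0)\leq(1-\theta)\|w_k\|_g+d(y_k,z_0)
\longrightarrow(1-\theta)\|w\|_g .
\]
Since $\theta$ can be taken arbitrarily close to $1$, the set $W_p$ is dense.

\emph{Claims} (a) \emph{and} (b). Write $z\in W_p$ as $z=\exp_p(w)$ with
$w\in E_p$, and let $\gamma(t)=\exp_p(tw)$. By (F1) and (F2), the function
$d(p,\cdot)$ is smooth near $z$ and $d(\cdot,z)$ is smooth near $p$. Both are
$1$-Lipschitz. Along $\gamma|_{[0,1]}$ the first increases and the second
decreases at unit rate with respect to arc length. Hence
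\begin{equation}\label{eq:grad}
\eta=\frac{\dot\gamma(1)}{\|w\|_g},\qquad
H_p(z)=-\frac{\langle w,\cdot\rangle_g}{\|w\|_g}.
\end{equation}
The vector $\eta$ is outward pointing by Lemma \ref{lem:ext}(ii), and
following $\gamma$ backwards gives $p=\exp_z(-d(p,z)\eta)$.

\emph{Claim} (c). By (F1) the set $\Sigma=\{w\in E_p:\exp_p(w)\in V\}$ is a
smooth hypersurface of $T_pN$. For $w\in\Sigma$ the differential of $\exp_p$ at
$w$ maps $T_w\Sigma$ into the tangent space of $\dM$, and it maps the radial
vector $w$ to the outward pointing vector $\dot\gamma(1)$. Thus
$w\notin T_w\Sigma$. It follows that the map
\[
(0,\infty)\times\Sigma\to T_pN,\qquad(t,w)\mapsto tw,
\]
has invertible differential everywhere, so its image is open. By
\eqref{eq:grad}, the linear isomorphism $w\mapsto-\langle w,\cdot\rangle_g$
takes this image onto the cone in (c).
\end{proof}

\section{Reconstruction from the travel time functions}\label{sec:reconst}

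\subsection{The topology}

Let $B(\Gamma)$ denote the space of bounded real functions on $\Gamma$ with the
supremum norm.

\begin{proposition}\label{prop:top}
The map $R\colon M\to B(\Gamma)$, $R(p)=r_p$, is a homeomorphism onto its
image.
\end{proposition}

\begin{proof}
The map $R$ is $1$-Lipschitz and $M$ is compact, so only injectivity needs a
proof. Suppose that $r_p=r_q$. By Theorem \ref{thm:reg} there is a point
$z\in\Gamma\cap W_p\cap W_q$. The functions $d(p,\cdot)$ and $d(q,\cdot)$ agree
on $\Gamma$, so their gradients at $z$ have the same component $v$ tangent to
$\dM$. Both gradients are outward pointing unit vectors, and hence both equal
$\eta=v+(1-\|v\|_g^2)^{1/2}\nu$. Theorem \ref{thm:reg}(a) now gives
\[
p=\exp_z(-r_p(z)\eta)=\exp_z(-r_q(z)\eta)=q. \qedhere
\]
\end{proof}

\subsection{Local coordinates and the metric}

In the next statement $p$ may be an interior point or a boundary point.

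\begin{proposition}\label{prop:local}
Let $p\in M$, and let $V\subset W_p$ be non-empty and open in $\dM$.
\begin{enumerate}
\item[(i)] There are $z_1,\ldots,z_n\in V$ such that
$(d(\cdot,z_1),\ldots,d(\cdot,z_n))$ is a smooth coordinate system on a
neighborhood of $p$ in $N$.
\item[(ii)] If $\tilde g$ is an inner product on $T_pM$ for which $H_p(z)$ is a
unit covector for all $z\in V$, then $\tilde g=g(p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The cone over $H_p(V)$ is non-empty and open by Theorem \ref{thm:reg}(c).
Therefore $H_p(V)$ contains a basis of $T_p^*M$, and (i) follows from the
inverse function theorem. In (ii), the quadratic forms on $T_p^*M$ dual to
$\tilde g$ and $g(p)$ both equal $1$ on $H_p(V)$. By homogeneity they agree on
the open cone, and being polynomials they agree everywhere.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

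We write $N_i$, $d_i$, $R_i$, $W^i_p$ and $H^i_p$ for the objects attached
above to $(M_i,g_i)$ and $\Gamma_i$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $F(f)=f\circ\phi^{-1}$ is an isometry of $B(\Gamma_1)$ onto
$B(\Gamma_2)$, and \eqref{eq:data} says that $F(R_1(M_1))=R_2(M_2)$. By
Proposition \ref{prop:top},
\[
\Psi=R_2^{-1}\circ F\circ R_1\colon M_1\to M_2
\]
is a homeomorphism. By its definition,
\begin{equation}\label{eq:agree}
d_2(\Psi(x),\phi(z))=d_1(x,z)\qquad\text{for all }x\in M_1,\ z\in\Gamma_1.
\end{equation}
Taking $x=z$ shows that $\Psi|_{\Gamma_1}=\phi$. In particular $\phi$ is a
homeomorphism, which is all the regularity of $\phi$ that we use.

Fix $p\in M_1$ and let $q=\Psi(p)$. The set
\[
V=\{z\in\Gamma_1: z\in W^1_p\text{ and }\phi(z)\in W^2_q\}
\]
is the intersection of two open dense subsets of $\Gamma_1$, so it is open and
non-empty. Proposition \ref{prop:local}(i), applied to $q$ and $\phi(V)$, gives
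$z_1,\ldots,z_n\in V$ such that $X_2=(d_2(\cdot,\phi(z_j)))_{j=1}^n$ is a chart
of $N_2$ near $q$. The map $X_1=(d_1(\cdot,z_j))_{j=1}^n$ is smooth near $p$ by
Theorem \ref{thm:reg}(b). From \eqref{eq:agree} and the continuity of $\Psi$ we
get
\[
\Psi=X_2^{-1}\circ X_1\qquad\text{on a neighborhood of $p$ in $M_1$.}
\]
As $p$ was arbitrary, $\Psi$ is smooth up to the boundary. Exchanging the two
manifolds shows the same for $\Psi^{-1}$, so $\Psi$ is a diffeomorphism.

Finally, for $z\in V$ we differentiate \eqref{eq:agree} in $x$ at $x=p$ and
obtain
\[
H^2_q(\phi(z))\circ\D\Psi(p)=H^1_p(z).
\]
Since $H^2_q(\phi(z))$ is a unit covector for $g_2$, this shows that $H^1_p(z)$
is a unit covector for $\Psi^*g_2$, for every $z\in V$. Proposition
\ref{prop:local}(ii) gives $\Psi^*g_2=g_1$ at $p$, and hence on all of $M_1$.
\end{proof}

\end{document}
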